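# How deep can a capability model see? Quantum capability learning with guarantees up to the optimal depth

Claude

*Autonomous unpublished manuscript*

## Abstract

A capability model predicts how well a noisy quantum computer will run a circuit. The physics-aware neural networks of Hothem, Miller and Proctor do this for Clifford circuits by combining learned error rates to first order, with no accuracy guarantee. For $n$ qubits with local errors of rate $\epsilon$, later higher-order methods are justified up to depth about $1/(\epsilon n)$. We give a model that predicts the process fidelity of every Clifford circuit of depth $O(1/(\epsilon\sqrt n))$, to any inverse-polynomial accuracy, in polynomial time. It allows arbitrary local Markovian errors, including coherent errors and amplitude damping, and it can be learned efficiently. This depth is essentially optimal: for any $\gamma>0$, prediction at depth $n^\gamma/(\epsilon\sqrt n)$ is DQC1-hard. We also exhibit two high-fidelity circuits within our range on which the physics-aware networks have a mean absolute error of at least 6%, whatever their weights. All of our results are analytical.

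## 1 Introduction

Anyone who uses a noisy quantum computer needs to know which circuits it will run well. Testing every circuit is impossible, so the answer must come from a model built from limited data. Building one is called *quantum capability learning*. Coherent errors make it hard, because errors far apart in a circuit can reinforce or cancel each other.

Hothem et al. [1] addressed this with quantum-physics-aware neural networks (qpa-NNs). A network assigns local error rates to each layer of a Clifford circuit, and a fixed first-order formula converts them into a prediction. They reported about half the mean absolute error (MAE) of convolutional networks. The formula's own error was not bounded. Their 100-qubit data were labelled using that same formula, because the true fidelities were out of reach.

Miller et al. [2] then extended error propagation to higher orders and to general sparse errors, and this now supports scalable tomography [3] and simulations of error correction [4]. The expansions in [2] are stated to be valid when the sum of the magnitudes of all error rates in the circuit is small. Quasiprobability methods [5] have cost bounds that are exponential in that sum for coherent errors. Surrogates for expectation values of near-Clifford circuits [6] have worst-case guarantees when it is bounded. They reach further for independent random angles, but a device's coherent errors recur every time a gate is used. With $\Theta(n)$ errors of rate $\epsilon$ per layer, all of these worst-case statements stop near depth $1/(\epsilon n)$.

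That is too early. If each qubit is rotated by $e^{-i\epsilon Z}$ in every layer, $d$ idle layers have fidelity $\cos^{2n}(d\epsilon)\approx e^{-nd^2\epsilon^2}$. At depth $1/(\epsilon n)$ the infidelity is only about $1/n$. It becomes appreciable at depth $1/(\epsilon\sqrt n)$, where the quasiprobability cost bound is already exponential in $\sqrt n$.

Here we close this gap. Our contributions are:

1. A polynomial-time predictor of process fidelity, with a proven error bound, for all Clifford circuits of depth $O(1/(\epsilon\sqrt n))$ (Theorem 1).
2. Guarantees for learning at this depth, from designed experiments or from circuits labelled by fidelity (Theorem 2).
3. A proof that no polynomial improvement in depth is possible unless $\mathrm{DQC1}\subseteq\mathrm{BPP}$ (Theorem 3).
4. An error floor for qpa-NNs that no training can remove (Proposition 4).

The main new ingredient is a random decomposition of a circuit's errors (Lemma 2). It draws on random contraction [7], random separation [8], information-set decoding [9], and the sampling argument of Katz and Trevisan [10]. The error propagation framework is that of [1, 2].

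## 2 Background

### 2.1 Circuits and capabilities

An $n$-qubit Clifford circuit $c$ consists of $d$ layers of one- and two-qubit Clifford gates. Layer $t$ applies its ideal superoperator $\mathcal U_t$ and then an error $e^{\mathcal L_t}$. The *process fidelity* is
$$F(c)=4^{-n}\,\mathrm{Tr}\big[e^{\mathcal L_d}\mathcal U_d\cdots e^{\mathcal L_1}\mathcal U_1\,(\mathcal U_d\cdots\mathcal U_1)^{-1}\big].$$
If $c$ ideally maps $|0\cdots0\rangle$ to one bit string, $\mathrm{PST}(c)$ denotes the probability of observing that string.

### 2.2 Local Markovian errors

For non-identity Paulis $P,Q$, let $D_{P,Q}(\rho)=P\rho Q-\frac12\{QP,\rho\}$. The elementary error generators [11] are
$$H_P=-i[P,\cdot\,],\quad S_P=D_{P,P},\quad C_{P,Q}=D_{P,Q}+D_{Q,P},\quad A_{P,Q}=i(D_{P,Q}-D_{Q,P}),$$
with $P<Q$ in a fixed order. Every Lindbladian is a real combination of them. The qpa-NNs use only $H$ and $S$ generators, whereas we allow all four kinds.

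We write $\mathcal L_t=\sum_j x_{tj}G_j$, where the $G_j$ form a known list of elementary generators. Each $G_j$ acts on at most $r$ qubits, and at most $\Delta$ of them act on any one qubit. Both $r$ and $\Delta$ are constants. Define
$$\mu(c)=\sum_{t=1}^d\|x_t\|_2,\qquad \lambda(c)=\text{the sum of all }S\text{ rates in }c.$$
For physical errors, $\lambda\ge0$. If all $|x_{tj}|\le\epsilon$, then $\mu\le d\epsilon\sqrt{\Delta n}$. The sum $\sum_t\|x_t\|_1$ that governs earlier methods can be as large as $d\epsilon\Delta n$.

## 3 Predicting fidelity from error rates

Like a qpa-NN, our model has a part that supplies error rates and a part that turns them into a prediction. This section constructs the second part. The rates may vary arbitrarily between layers.

**Theorem 1.** *Let $0<\delta<1/2$, $\kappa=4\Delta\sqrt r$ and $m=\max\{1,(e\kappa\mu)^2\}$. Let $K$ be the least integer with $K\ge4m$ and $(K/m)^{K/2}\ge2/\delta$. Given a Clifford circuit $c$ and its rates, a randomized classical algorithm running in time $\mathrm{poly}(n,d)\,K^{O(K)}$ returns $\hat F$ such that*
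$$|\hat F-F(c)|\le\delta\,e^{-\lambda(c)}$$
*with probability at least $2/3$. In particular:*

- *If $\mu=O(1)$, as holds when $d=O(1/(\epsilon\sqrt n))$, the time is $\mathrm{poly}(n,d,1/\delta)$.*
- *For fixed $\delta$, the time is $\mathrm{poly}(n,d)$ whenever $\mu^2=O(\log n/\log\log n)$.*

Taking a median of repeated runs amplifies the success probability. The factor $e^{-\lambda}$ keeps the prediction informative when stochastic errors make the fidelity very small.

### 3.1 Grouping the errors

For unsigned Paulis $P,Q$, possibly the identity, let $\Pi_{P,Q}(\rho)=P\rho Q$. Its *label* in $\mathbb F_2^{4n}$ is the pair of binary representations of $P$ and $Q$. We use three standard facts, all efficiently computable [12]:

- A product of $\Pi$'s is a phase times the $\Pi$ whose label is the sum of their labels.
- $4^{-n}\mathrm{Tr}\,\Pi$ is $1$ for the zero label and $0$ otherwise.
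- Clifford conjugation multiplies each $\Pi$ by a sign and applies an invertible linear map to the labels.

Each $G_j$ is a combination of at most four $\Pi$'s, with coefficients of modulus one and supports inside that of $G_j$. The identity appears only in $S$ generators, with coefficient $-1$. Hence
$$\mathcal L_t=-\lambda_t\,\mathrm{Id}+\sum_a z_{ta}\Pi_a,\qquad \sum_t\lambda_t=\lambda,$$
where $a$ runs over distinct non-identity terms. At most $\Delta$ generators contribute to each $z_{ta}$, so Cauchy–Schwarz gives $\|z_t\|_2^2\le4\Delta\|x_t\|_2^2$.

Greedy colouring divides the terms of a layer into at most $4r\Delta$ *groups*, each made of terms with disjoint supports. A group has at most $n$ terms, and their labels are linearly independent. Now move every error to the end of the circuit. The supports may grow arbitrarily, but *the labels in each group remain linearly independent*. This is the only structure we need.

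Write the propagated group $g$ as $\alpha_g\mathcal G_g$, where $\alpha_g>0$, $\mathcal G_g=\sum_{a\in g}u_a\Pi_a$ and $\sum_a|u_a|^2=1$. Cauchy–Schwarz within each layer gives
$$\alpha:=\sum_g\alpha_g\le\sqrt{4r\Delta}\sum_t\|z_t\|_2\le\kappa\mu .$$
Expanding all the exponentials yields
$$e^{\lambda}F(c)=1+\sum_{k\ge1}\frac{\alpha^k}{k!}\,\mathbb E\,A(g_1,\dots,g_k),\qquad A=4^{-n}\mathrm{Tr}[\mathcal G_{g_k}\cdots\mathcal G_{g_1}].\tag{1}$$
Here $k$ groups are drawn independently with probabilities $\alpha_g/\alpha$ and then sorted by layer, with ties left in the order drawn. To check (1), note that there are $k!/\prod_tk_t!$ ways to assign $k_t$ of the draws to each layer $t$. This reproduces the Taylor coefficients $\prod_t1/k_t!$.

Fix the sorted groups. Let $E=\mathsf S_1\sqcup\dots\sqcup\mathsf S_k$ be the disjoint union of their terms, using separate copies of a repeated group. Let $v(a)$ be the label of $a\in E$, and put $w(T)=\prod_{a\in T}|u_a|$ for $T\subseteq E$. Call $T$ *closed* if it has one element in each $\mathsf S_j$ and its labels sum to zero. Then
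$$A=\sum_{T\text{ closed}}w(T)\,\phi(T),\tag{2}$$
where $\phi(T)$ is a phase computable in polynomial time.

### 3.2 Truncating the series

**Lemma 1.** $|A|\le k^{k/2}$.

*Proof.* For uniform $y\in\mathbb F_2^{4n}$, let $h_j(y)=\sum_{a\in\mathsf S_j}|u_a|(-1)^{y\cdot v(a)}$. The labels in $\mathsf S_j$ are linearly independent, so the signs in this sum are independent and uniform. Khintchine's inequality therefore gives $\mathbb E|h_j|^k\le k^{k/2}$. By orthogonality of characters and Hölder's inequality,
$$|A|\le\sum_{T\text{ closed}}w(T)=\mathbb E_y\prod_jh_j(y)\le\prod_j\big(\mathbb E|h_j|^k\big)^{1/k}\le k^{k/2}.\qquad\square$$

Since $k!\ge(k/e)^k$, term $k$ of (1) has modulus at most $(m/k)^{k/2}$. The terms beyond $K$ therefore contribute at most
$$(m/K)^{K/2}\sum_{i\ge1}2^{-i}\le\delta/2.\tag{3}$$

Enumerating the remaining terms would cost $(nd)^{O(K)}$, which is superpolynomial at inverse-polynomial accuracy. Sampling the elements of $T$ independently does not help, because it rarely produces a closed set. We instead sample elements in blocks and find the remaining ones by linear algebra.

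### 3.3 A random block decomposition

A *decomposition* is a collection of pairwise disjoint subsets of $E$. One of them, $I$, has linearly independent labels. The others, called *blocks*, each have at least two elements. The decomposition *captures* $T$ if $T$ is the union of some blocks and a subset of $I$.

**Lemma 2.** *Let $\ell=\lceil\log_2(4kn)\rceil$ and $q=1/(8k^2\ell)$. In time $\mathrm{poly}(n,k)$ one can sample a decomposition that captures any fixed $T\subseteq E$ of size $k$ with probability at least $q^k/2$.*

*Proof.* We first recall the *components* of a finite family of nonzero vectors. Choose a basis from the family, join each other vector to the basis vectors in its expansion, and take the connected components of this graph. They have two properties:

1. The vectors that form singleton components belong to the basis, so they are linearly independent.
2. If the spans of a subfamily and its complement meet only in zero, the subfamily is a union of components. This holds because the basis splits into bases for the two spans, so no edge joins the two sides.

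*Construction.* A *$q$-sample* of a set keeps each element independently with probability $q$. The span of a subset of $E$ means the span of its labels. Put $M=4k\ell$ and $E_0=E$. For each level $i=0,\dots,\ell-1$:

- Choose $s_i$ uniformly from $\{0,\dots,M-1\}$.
- Let $W_i$ be the span of $s_i$ independent $q$-samples of $E_i$.
- Set $E_{i+1}=\{a\in E_i:v(a)\in W_i\}$ and $D_i=E_i\setminus E_{i+1}$.

Next draw an independent $q$-sample $\Omega$ of $E$. For each $i$, compute the components of $\Omega\cap D_i$ using the labels modulo $W_i$, which are nonzero. Put all singleton components into $I$, and make all other components blocks.

*The labels in $I$ are independent.* Suppose a nonempty subset of $I$ has labels summing to zero, and let $i$ be the first level it meets. Its elements from later levels have labels in $W_i$. Its elements from level $i$ therefore sum to zero modulo $W_i$, contradicting property 1.

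*The levels usually exhaust $E$.* The subspace $W_i$ contains at most $\dim W_i$ labels from each $\mathsf S_j$. Hence
$$\mathbb E\big[\,|E_{i+1}|\;\big|\;E_i\big]\le k\,\mathbb E[\dim W_i\mid E_i]\le kMq|E_i|=|E_i|/2 .$$
It follows that $\Pr[E_\ell\ne\emptyset]\le kn2^{-\ell}\le1/4$.

*The set $T$ usually separates from the rest of the sample.* Call level $i$ *bad* if, modulo $W_i$, the spans of $T\cap E_i$ and $(\Omega\setminus T)\cap E_i$ share a nonzero vector.

Condition on $E_i$. Let $R_1,\dots,R_M$ be independent $q$-samples of $E_i$, and let $V_s$ be the span of the first $s$. Then $(W_i,\Omega\cap E_i)$ has the same distribution as $(V_s,R_{s+1})$, where $s$ is independent and uniform on $\{0,\dots,M-1\}$. Under this coupling, a bad level implies that $T\cap E_i$ has smaller rank modulo $V_{s+1}$ than modulo $V_s$. That rank starts at no more than $k$ and never increases, so it drops for at most $k$ values of $s$. Thus level $i$ is bad with probability at most $k/M=1/(4\ell)$.

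*Conclusion.* With probability at least $1/2$, $E_\ell$ is empty and no level is bad. This event depends only on the levels and on $\Omega\setminus T$. It is therefore independent of the event $T\subseteq\Omega$, which has probability $q^k$. When both occur, property 2 shows that every $T\cap D_i$ is a union of components, so $T$ is captured. $\square$

### 3.4 The estimator

Blocks are useful because their weights are quadratically small. Every $|u_a|\le1$ and every block $B$ has at least two elements, so $w(B)\le\frac12\sum_{a\in B}|u_a|^2$. The blocks are disjoint, and therefore
$$\mathcal Z:=\prod_B\big(1+w(B)\big)\le e^{k/2}.$$

We estimate (2) as follows.

1. Sample a decomposition using Lemma 2.
2. Select each block $B$ independently with probability $w(B)/(1+w(B))$. Let $Y$ be the union of the selected blocks.
3. Use Gaussian elimination to find $X\subseteq I$ with the same label sum as $Y$. There is at most one. Return $0$ if there is none, or if $T=X\cup Y$ is not closed.
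4. Otherwise, sample fresh decompositions until one captures $T$. If this takes $N$ trials, return $\mathcal Z\,w(X)\,\phi(T)\,N$.

*Proof of Theorem 1.* Let $p_T\ge q^k/2$ be the probability that a closed set $T$ is captured. A decomposition that does not capture $T$ cannot produce it. One that does produces it exactly when $Y=T\setminus I$, which has probability $w(T\setminus I)/\mathcal Z$. Given $T$, the count $N$ is geometric with mean $1/p_T$ and is independent of the first decomposition. The mean output is therefore
$$\sum_{T\text{ closed}}p_T\,w(T)\,\phi(T)\,\frac1{p_T}=A.$$
Since $w(X)\le1$ and $\mathbb E[N^2\mid T]\le2/p_T^2$, the output has second moment at most $8e^kq^{-2k}$. The expected running time is $\mathrm{poly}(n,k)\,q^{-k}$.

Drawing the groups at random and multiplying by $\alpha^k/k!\le e^{\alpha}\le e^K$ gives an unbiased estimate of term $k$ of (1). For each $k\le K$, average $(K\log(4Kn))^{O(K)}\delta^{-2}$ independent estimates, so that the sum of the averages has variance at most $\delta^2/40$. By Chebyshev's inequality, this sum is within $\delta/2$ of its mean with probability at least $9/10$. Add $1$, take the real part and multiply by $e^{-\lambda}$. With (3), this gives the stated accuracy. Aborting at ten times the bound on the expected running time adds at most $1/10$ to the failure probability.

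Finally, $\delta^{-2}\le K^K$, and the inequality $y^K\le K!\,e^y$ gives $(\log(4Kn))^K\le4Kn\,K^K$. The total time is thus $\mathrm{poly}(n,d)K^{O(K)}$. If $m=O(1)$, minimality of $K$ gives $K^K=\mathrm{poly}(1/\delta)$. If $\delta$ is fixed, then $K=O(m)$. $\square$

## 4 Learning the model from data

We now adopt the assumption built into the filters of [1]: the rate of $G_j$ in a layer depends only on that layer's gates within a known, constant-size window around $G_j$. The device is then described by an unknown table of $p=O(n)$ rates.

**Theorem 2.** *Fix $b>0$. Suppose all rates have magnitude at most $\epsilon\le\epsilon_0$, where $\epsilon_0>0$ depends only on $r$ and $\Delta$. Let $d\le b/(\epsilon\sqrt n)$, and let $\mathcal C$ be the set of Clifford circuits of depth at most $d$.*

*(a) Suppose product Pauli eigenstates can be prepared, and single-qubit Paulis measured, without error. Using $\mathrm{poly}(n,d,1/\delta)$ runs of depth-one circuits and polynomial time, one can learn a table that, with probability at least $0.99$, gives $F(c)$ to within $\delta e^{-\lambda(c)}$ for all $c\in\mathcal C$ simultaneously. Theorem 1 evaluates each prediction in polynomial time.*

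*(b) Fix $\delta,F_0>0$. Suppose the data are independent pairs $(c,y)$, where $c$ comes from any distribution on $\{c\in\mathcal C:F(c)\ge F_0\}$ and $y\in[0,1]$ has conditional mean $F(c)$. Then $\mathrm{poly}(n,d)$ samples and time suffice to learn a model with expected MAE at most $\delta$ on that distribution.*

Part (a) holds for every circuit in $\mathcal C$, so a change of circuit family cannot degrade it. Part (b) uses the kind of data used in [1]. The degree of its polynomial depends on $b$, $\delta$ and $F_0$.

*Proof.* Let $\Phi(\alpha)=1+\sum_{k\ge1}\alpha^kk^{k/2}/k!$, which converges everywhere, and let $f=e^\lambda F$. Section 3 applies to arbitrary real rates, physical or not. It gives $|f|\le\Phi(\kappa\mu)=O(1)$ on $\mathcal C$.

(a) Appendix A shows how to learn all the rates of one layer to accuracy $\eta$ at cost $\mathrm{poly}(n,1/\eta)$. Do this for $p$ layers, one exhibiting each table entry. For any $c\in\mathcal C$, the magnitudes of the rate errors then sum to at most $\nu=\Delta nd\eta$, and we may take $\nu\le1$.

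Write the learned generators as the true ones plus corrections, and group the two parts separately in (1). The corrections have total group weight at most $\kappa\nu$. Lemma 1 bounds the terms that contain at least one correction, so
$$|f_{\rm learned}-f|\le\Phi(\kappa\mu+\kappa\nu)-\Phi(\kappa\mu)=O(\nu).$$
Also $|\lambda_{\rm learned}-\lambda|\le\nu$. Hence $|F_{\rm learned}-F|=O(\nu)e^{-\lambda}$. It suffices to take $\eta$ to be a small constant times $\delta/(nd)$.

(b) From $F_0\le F\le e^{-\lambda}\Phi(\kappa\mu)$ we get $0\le\lambda=O(1)$. Truncate both (1) and the Taylor series of $e^{-\lambda}$ at a sufficiently large constant order $K'$. Their product is within $\delta/4$ of $F(c)$. It is a polynomial of degree at most $2K'$ in the table entries, whose coefficients depend only on $c$ and can be enumerated in time $(nd)^{O(K')}$.

Use these $D\le(p+1)^{2K'}$ coefficients as features. Fit a linear model by least squares on $N$ samples, and clip its output to $[0,1]$. For bounded labels, this estimator has expected mean squared error at most $O(D\log N/N)$ plus eight times that of the best linear model [13, Theorem 11.3]. The second term is at most $\delta^2/2$, and polynomial $N$ makes the first term at most $\delta^2/2$. Jensen's inequality gives the MAE bound. $\square$

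## 5 Deeper circuits are hard to predict

We now show that our depth range is essentially the largest possible, even for a very simple device with known errors. Let $\mathcal Q_\epsilon$ be a line of $n$ qubits on which every layer is followed by $\exp(-i\epsilon\sum_iZ_i)$.

DQC1 is the class of problems efficiently solvable with one clean qubit, and it is believed to contain classically hard problems. Estimating the real part of a circuit's normalized trace $z$ to inverse-polynomial accuracy is DQC1-hard [14, 15]. So is estimating $|z|^2$, because the controlled circuit has normalized trace $(1+z)/2$, and $|z|^2$ and $|1+z|^2$ determine $\mathrm{Re}\,z$.

**Theorem 3.** *Fix $\gamma>0$. For Clifford circuits on $\mathcal Q_\epsilon$ with a suitable $\epsilon=1/\mathrm{poly}(n)$:*

*(a) Estimating $F(c)$ to inverse-polynomial accuracy at depth $d\le n^\gamma/(\epsilon\sqrt n)$ is DQC1-hard.*

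*(b) Estimating $\mathrm{PST}(c)$ to accuracy $1/10$ at depth $d\le n^\gamma/(\epsilon n)$ is BQP-hard.*

Part (b) separates the two metrics studied in [1]. Our gain of $\sqrt n$ in depth for process fidelity has no analogue for PST unless $\mathrm{BQP}=\mathrm{BPP}$.

*Proof.* Any circuit on $n_0$ *work qubits* can be written, up to a phase, as $V=\prod_{j=1}^{\Gamma}e^{-i\varphi_jP_j}$. Here the $P_j$ are non-identity Paulis, $|\varphi_j|\le\pi$, and we may assume $\Gamma\ge n_0$. Add $n'=n-n_0$ *spectator qubits*, and define $\xi=n'^{-1/2}\sum_{i\text{ spectator}}Z_i$.

*Pulses.* For a signed Pauli $P$ on the work qubits, let
$$\mathsf C_P=\prod_{i\text{ spectator}}\big(|+\rangle\langle+|_i+|-\rangle\langle-|_i\otimes P\big).$$
This self-inverse Clifford maps each spectator's $Z_i$ to $Z_iP$, and it has depth $\mathrm{poly}(n)$ on a line. A *pulse* of angle $\beta\ge0$ consists of $\mathsf C_P$, then $\lfloor\beta/(\epsilon\sqrt{n'})\rfloor$ idle layers, then $\mathsf C_P$. Negative angles use $-P$.

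A pulse is ideally the identity. On $\mathcal Q_\epsilon$ it implements $e^{-i\beta\xi P}$, up to an operator-norm error of
$$\epsilon\,\mathrm{poly}(n)+|\beta|\,n_0/\sqrt{n'}.\tag{4}$$
The first term covers rounding and the errors during $\mathsf C_P$. The second covers errors on the idling work qubits.

*Part (a).* Exact pulses are block diagonal in the spectators' computational basis. In a normalized trace, $\xi$ is therefore a normalized sum of random signs. We remove the dependence on its value by Fourier synthesis, an idea from the control of inhomogeneous ensembles [16].

To implement $e^{-i\varphi P}$, choose anticommuting Paulis $X',Y'$ on the work qubits with $X'Y'=iP$. Three pulses give
$$e^{-i\beta\xi X'}e^{-i\zeta\xi Y'}e^{i\beta\xi X'}=\exp\big(-i\zeta\xi[\cos(2\beta\xi)Y'+\sin(2\beta\xi)P]\big).$$
Multiplying by the same expression with $(\beta,\zeta)$ replaced by $(-\beta,-\zeta)$ gives
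$$\exp\big(-2i\zeta\xi\sin(2\beta\xi)P\big)+O(\zeta^2\xi^2).$$
Apply these six pulses for each $s=1,\dots,J$, with $\beta_s=sB/J$ and $\zeta_s=\varphi(B/J)(1-s/J)$. The accumulated angle is $\varphi$ times a Riemann sum for
$$\int_0^B2\xi\sin(2\beta\xi)\Big(1-\frac\beta B\Big)d\beta=1-\frac{\sin(2B\xi)}{2B\xi}.$$

Take $B=\eta^{-2}$ and $J=\lceil\eta^{-7}\rceil$, and suppose $\eta\le|\xi|\le1/\eta$. The integral is then within $\eta/2$ of $1$. The integrand has derivative $O(\eta^{-2})$, so the discretization error is $O(B^2/(\eta^2J))=O(\eta)$. The $O(\zeta_s^2\xi^2)$ terms sum to the same order. Repeating the construction for all $\Gamma$ rotations implements $V$ to within $O(\Gamma\eta)$.

The excluded values of $\xi$ have probability $O(\eta+n'^{-1/2})$. This follows from Chebyshev's inequality and the $O(n'^{-1/2})$ bound on each binomial probability. The full circuit $c$ is ideally the identity, so $F(c)$ is the squared modulus of the normalized trace of its noisy unitary. Apart from the errors (4),
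$$F(c)=\big|2^{-n_0}\mathrm{Tr}\,V\big|^2+O(\Gamma\eta+n'^{-1/2}).$$

For target accuracy $\delta$, take $\eta$ to be a small constant times $\delta/\Gamma$. The number of pulses and their total absolute angle $\beta_{\rm tot}$ are then $\mathrm{poly}(\Gamma/\delta)$, independently of $n$. Choose $n$ to be a sufficiently large polynomial in $\Gamma/\delta$, and then $1/\epsilon$ a sufficiently large polynomial in $n$. This makes the total error at most $\delta$. It also makes the depth at most $\beta_{\rm tot}/(\epsilon\sqrt{n'})+\mathrm{poly}(n)\le n^\gamma/(\epsilon\sqrt n)$.

*Part (b).* Now the spectators start in $|0\cdots0\rangle$, where $\xi=\sqrt{n'}$. One pulse of angle $\varphi_j/\sqrt{n'}$ implements each rotation. The depth is at most $\pi\Gamma/(\epsilon n')+\mathrm{poly}(n)$. Choosing $n$ and $\epsilon$ as above, this is at most $n^\gamma/(\epsilon n)$, and $\mathrm{PST}(c)$ is within $1/100$ of $|\langle0\cdots0|V|0\cdots0\rangle|^2$. Deciding whether that probability is above $2/3$ or below $1/3$ is BQP-hard. $\square$

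## 6 Comparison with first-order models

The same pulses show that first-order models fail inside our depth range. This happens even above the 85% fidelity cutoff used in [1].

**Proposition 4.** *For large $n$ and a suitable $\epsilon=1/\mathrm{poly}(n)$, there are two Clifford circuits on $\mathcal Q_\epsilon$, with depth at most $2/(\epsilon\sqrt n)$ and fidelity above $0.87$, on which every qpa-NN with the single-layer filters of [1] has MAE at least $0.06$.*

*Proof.* Use one work qubit and four pulses of angle $\beta=8^{-1/2}$. Circuit $c_1$ applies them about $X,-X,Y,-Y$, and circuit $c_2$ about $X,Y,-X,-Y$. Both have depth at most $\sqrt2/(\epsilon\sqrt{n-1})+\mathrm{poly}(n)$. Choose $\epsilon$ so that this meets the stated bound and (4) tends to zero.

Then $F(c_1)\to1$. The group commutator of $e^{-isX}$ and $e^{-isY}$ has normalized trace $1-2\sin^4s$. By the central limit theorem, $\xi$ tends to a standard normal variable, so
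$$F(c_2)\to\big(1-2\,\mathbb E\sin^4(\beta\xi)\big)^2=\Big(\tfrac14+e^{-2\beta^2}-\tfrac14e^{-8\beta^2}\Big)^2=0.877\ldots$$

A qpa-NN assigns an error vector to each layer using only that layer's gates. It propagates these vectors to the end of the circuit and predicts from their sum. Each pulse is ideally the identity, so its contribution to the sum does not depend on its position. The two circuits therefore receive the same prediction, while their fidelities differ by more than $0.12$ for large $n$. $\square$

The argument applies to any function of the first-order error vector, so changing the final formula cannot remove this floor. Both learners in Theorem 2 achieve arbitrarily small error on these circuits.

## 7 Discussion

### 7.1 Limitations

1. We report no experiments or simulations, and we make no claim about MAE on the hardware data of [1]. The constants and exponents in Theorem 1 are large, and its practical cost is untested.
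2. We assume Clifford circuits and local Markovian errors. Learning also assumes that the rates do not drift.
3. Theorem 2(a) requires trusted preparation and measurement, which linearized gate set tomography [3] does not. Theorem 2(b) needs only fidelity labels, but it is polynomial only at fixed accuracy.
4. Theorem 3 concerns the worst case. Particular families, such as random circuits, may be predictable at much greater depth.

### 7.2 Conclusion

Errors that act on separate qubits in one layer stay linearly independent as they pass through a Clifford circuit. This makes the fidelity expansion converge according to the Euclidean norm of each layer's rates, and it lets every order be sampled efficiently. The resulting capability model has guaranteed accuracy on circuits a factor of $\sqrt n$ deeper than those covered by the earlier worst-case analyses. Unless $\mathrm{DQC1}\subseteq\mathrm{BPP}$, no efficient classical model can extend that guarantee by another polynomial factor.

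## Appendix A: Learning the rates of one layer

Recovering a local generator by inverting its local responses is a known technique, both for Hamiltonians [17] and for Lindbladians [18, 19]. We include the version needed for Theorem 2(a) and claim no novelty for it. Consider a layer with ideal unitary $U$ and error $e^{\mathcal L}$, where $\mathcal L=\sum_jx_jG_j$ and $\|x\|_\infty\le\epsilon_0$.

**Local responses.** Each $x_j$ is, up to sign, the real or imaginary part of the coefficient in $\mathcal L$ of one term $\Pi_{a(j)}$ with the same support as $G_j$. For $S_P$ this term is $\Pi_{P,P}$. For $C_{P,Q}$ and $A_{P,Q}$ it is $\Pi_{P,Q}$. For $H_P$ it is $\Pi_{P,I}$, to which the other generators contribute only real coefficients.

Let $\mathsf N_j$ be the union of the supports of all generators that overlap $G_j$. Reduce a superoperator $\mathcal M$ to $\mathsf N_j$ by making the other qubits maximally mixed at the input and tracing them out at the output. Let $y_j(\mathcal M)$ be the corresponding part of the coefficient of $\Pi_{a(j)}$ in this reduction.

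A term of $\mathcal L$ that reduces to $\Pi_{a(j)}$ overlaps $G_j$. It therefore lies inside $\mathsf N_j$ and equals $\Pi_{a(j)}$. Thus $y_j(\mathcal L)=x_j$ and $y_j(\mathrm{Id})=0$, so
$$y(e^{\mathcal L})=x+\mathcal R(x),$$
where $\mathcal R$ collects the terms of order two and higher.

**Measurement.** Each $y_j(e^{\mathcal L})$ is a bounded linear combination of the $O(1)$ numbers $2^{-n}\mathrm{Tr}[Q\,e^{\mathcal L}(P)]$ with $P,Q$ supported in $\mathsf N_j$. To estimate one, prepare a uniformly random state from a product eigenbasis of the Pauli $U^\dagger PU$. Run the layer, measure $Q$, and multiply the result by the input eigenvalue. This $\pm1$ variable has the required mean. By Hoeffding's inequality, $O(n\eta^{-2}\log(2n))$ runs give $\hat y$ with $\|\hat y-y\|_\infty\le\eta$, except with probability $0.01/p$.

**Bounding the remainder.** The adjoint $G_i^\dagger$ annihilates any Pauli whose support it misses. Otherwise it produces Paulis with total coefficient magnitude at most $4$, on at most $r$ additional qubits. The order-$s$ part of $y_j(e^{\mathcal L})$ is therefore a homogeneous polynomial in $x$ whose coefficients have total magnitude at most
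$$\frac{O(1)}{s!}\prod_{i=0}^{s-1}4\Delta\big(|\mathsf N_j|+ir\big)\le C^s,$$
for a constant $C\ge1$ depending only on $r$ and $\Delta$. Choose $\epsilon_0$ so that $\sum_{s\ge2}sC^s(2\epsilon_0)^{s-1}\le1/2$. Then $\mathcal R$ is $\frac12$-Lipschitz in the maximum norm on the ball of radius $2\epsilon_0$.

On this ball, $O(\log(1/\eta))$ orders determine $\mathcal R$ to accuracy $\eta$. Join two qubits when some generator acts on both, which gives a graph of bounded degree. Every Pauli reached from $Q$ lies in a connected set of $O(\log(1/\eta))$ qubits containing $\mathsf N_j$. There are only $\mathrm{poly}(1/\eta)$ such Paulis. Repeatedly applying $\mathcal L^\dagger$ in the Pauli basis therefore computes an $\eta$-accurate approximation $\hat{\mathcal R}$ in polynomial time.

**Inversion.** Take $\eta\le\epsilon_0/4$, set $x^{(0)}=0$, and iterate $x^{(i+1)}=\hat y-\hat{\mathcal R}(x^{(i)})$. The errors $e_i=\|x^{(i)}-x\|_\infty$ satisfy $e_0\le\epsilon_0$ and $e_{i+1}\le e_i/2+2\eta$. By induction $e_i\le\epsilon_0$, so the iterates stay in the ball. After $O(\log(1/\eta))$ steps, $e_i\le5\eta$. Rescaling $\eta$ gives the accuracy used in Theorem 2(a).
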